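# A proof that quantum fluctuations make the real–complex transition of *p*-orbital bosons first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly interacting $p$-orbital bosons on the square lattice at large filling. In mean-field theory the transition between the real and the complex condensate is continuous. We prove that, in an explicit window of couplings, zero-point fluctuations make it first order. In infinite volume and at finite filling, one real and two complex ground states coexist, and the exact energy density has a kink. The position of the transition, the jump of the order parameter and the two ends of the window are determined asymptotically. The proof is a zero-temperature contour argument that needs no spectral gap, no reflection positivity and no symmetry between the competing phases.

## I. Introduction

The $p$ band of a square optical lattice has two minima. Bosons may occupy one of them, forming a real condensate, or both with relative phase $\pm\pi/2$, forming a complex condensate that breaks time reversal [1,2]. Liu, Yu and Liu [3] argued from a one-loop renormalization group flow that fluctuations enlarge the complex phase and make the transition first order by the Coleman–Weinberg mechanism [4]. They inferred the order from a runaway flow and did not compute a discontinuity. The review [5] points out that their flow does not capture the locking of the relative phase.

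Later studies found evidence for first-order transitions in related settings: a three-dimensional Mott transition [6], and the thermal transition into the complex phase [7]. The $p$-band model has also been simulated [8]. For mixtures without pair conversion, Kolezhuk [9] showed that fluctuations shift the miscibility threshold. The closest mechanism to ours is that of Naidon and Petrov [10], who found in Bogoliubov theory that a mixed phase can coexist with a pure one near this threshold.

An expansion of the energy cannot by itself establish a discontinuity, because a steep continuous change may lie within its error. The rigorous methods known to us do not cover the problem. Quantum Pirogov–Sinai theory [11] perturbs classical models with finitely many ground states. The method of [12] uses reflection positivity at positive temperature, and Ref. [13] treats symmetry breaking in gapless magnets under a Peierls condition. Here the classical ground states form a continuum, the barrier between the phases is itself a quantum effect, and vortices must be allowed for.

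In this paper we prove the discontinuity. We also find, contrary to [3], that fluctuations shrink the complex phase. We borrow the c-number substitution [14], the projection from a random centre used for harmonic maps [15], exponential weights of Agmon type, and the idea of an induction on volume from Zahradník's form of Pirogov–Sinai theory [16].

## II. The one-loop potential and the phase diagram

### A. Model

The orbitals $p_1,p_2$ hop with amplitude $t_\parallel$ along their own axis and $-t_\perp$ across it. We assume $t_\parallel,t_\perp>0$ and $t_\parallel\ne t_\perp$. The on-site interaction has the form used in [3],
$$g_1p_1^{\dagger2}p_1^2+g_2p_2^{\dagger2}p_2^2+g_3p_1^\dagger p_2^\dagger p_2p_1+g_4(p_1^{\dagger2}p_2^2+{\rm h.c.}).$$
The chemical potentials $r_1,r_2$ are measured from the band bottom.

Let $\hbar$ denote a small dimensionless parameter, asymptotically the inverse filling. Put $\psi_j(x)=\sqrt\hbar\,(-1)^{x_j}p_j(x)$ and
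$$n=\psi^\dagger\psi,\qquad S=\psi^\dagger\sigma_1\psi,\qquad L=\psi^\dagger\sigma_2\psi,\qquad m=\psi^\dagger\sigma_3\psi .$$
Thus $m$ is the orbital polarization and $L$ the staggered angular momentum. With $A,B>0$, parametrize the couplings by
$$g_1=g_2=\hbar(A+\hbar b),\quad g_3=2\hbar(A+B-\hbar b),\quad g_4=\hbar B,$$
$$r_{1,2}=2A-\hbar(A+B+\hbar b)\pm\hbar\Delta .$$
Then $2g_1+2g_4-g_3=4\hbar^2b$ measures the distance from the mean-field miscibility threshold. Up to a constant, $\hbar$ times the Hamiltonian is
$$H=K+\sum_x\big[A(n_x-1)^2+BS_x^2\big]+\hbar\sum_x\big(b\,m_x^2-\Delta m_x\big).\tag{1}$$
Here $K=\sum_{j,\langle xx'\rangle}t_{j,xx'}|\psi_j(x)-\psi_j(x')|^2$, with $|Y|^2=Y^\dagger Y$. The dispersions are
$$\epsilon_1(k)=2t_\parallel(1-\cos k_1)+2t_\perp(1-\cos k_2),\qquad \epsilon_2(k_1,k_2)=\epsilon_1(k_2,k_1).$$

A *ground state* is a translation-invariant state of the fields $\psi$ on $\mathbb Z^2$ with minimal energy per site $e(\Delta)$. The function $e$ is concave, and $-\hbar\langle m\rangle$ is a supergradient of it in every ground state. Hence the ground-state values of $\langle m\rangle$ are nondecreasing in $\Delta$.

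### B. Zero-point energy

At $\hbar=0$ the minima form the torus
$$M=\{z\in\mathbb C^2:\ |z|=1,\ z^\dagger\sigma_1z=0\}=\{\tfrac\alpha2(\beta+1,\beta-1):\ |\alpha|=|\beta|=1\}.$$
On $M$ we have $\beta=m+iL$. We write $y={\rm Re}\,\beta$.

Expanding around $z\in M$ gives
$$H_2(z)=K+\sum_x\big[A(z^\dagger\varphi_x+{\rm h.c.})^2+B(z^\dagger\sigma_1\varphi_x+{\rm h.c.})^2\big].$$
Up to a phase, $z=(\cos\vartheta,i\sin\vartheta)$. Write $\varphi=(u_1+iv_1,\ i(u_2+iv_2))$ and $\epsilon={\rm diag}(\epsilon_1,\epsilon_2)$. At momentum $k$ the quadratic forms in $u$ and $v$ are $\epsilon+4A\,\mathbf a\mathbf a^T$ and $\epsilon+4B\,\mathbf a_\perp\mathbf a_\perp^T$, where $\mathbf a=(\cos\vartheta,\sin\vartheta)$. The squared frequencies are the eigenvalues of their product. The sum of the two frequencies is therefore
$$\Omega_k(y)=\Big[\epsilon_1^2+\epsilon_2^2+4A\epsilon_++4B\epsilon_-+2\sqrt{(\epsilon_1\epsilon_2+4A\epsilon_-)(\epsilon_1\epsilon_2+4B\epsilon_+)}\Big]^{1/2},\tag{2}$$
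where $2\epsilon_\pm=(1\pm y)\epsilon_1+(1\mp y)\epsilon_2$.

The two forms factor as $G_u^TG_u$ and $G_v^TG_v$, with $3\times2$ matrices that are Lipschitz in $k$. Since $\Omega_k$ is the trace norm of $G_uG_v^T$, it is Lipschitz in $k$. It vanishes at $k=0$.

The one-loop potential on $[-1,1]$ is
$$V(y)=by^2-\Delta y+\Omega(y),\qquad \Omega(y)=\frac12\int\frac{d^2k}{(2\pi)^2}\big(\Omega_k(y)-\epsilon_1-\epsilon_2\big).\tag{3}$$
Its key property is that, with radius of convergence greater than one,
$$\Omega(y)=\Omega(0)-\sum_{j\ge1}c_jy^{2j},\qquad\text{all }c_j>0.\tag{4}$$

To prove (4), note that for $k\neq0$ the functions $\epsilon_\pm$ are affine and positive on $|y|<y_*$, where $y_*=(t_\parallel+t_\perp)/|t_\parallel-t_\perp|>1$. The matrix geometric mean is jointly concave, and the square root is operator monotone and operator concave [17]. So (2) is an operator concave function of $y$. Every operator concave function on $(-y_*,y_*)$ equals an affine function minus
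$$\int \frac{y^2}{1-\lambda y}\,d\nu(\lambda),$$
where $\nu$ is a finite positive measure on $|\lambda|\le1/y_*$ (Bhatia [17], Theorem V.4.6). This applies also to $\Omega$, which is even by the symmetry $k_1\leftrightarrow k_2$. Thus $c_j=\int\lambda^{2j-2}d\nu$, and it suffices to show $c_2>0$.

If $c_2=0$, every $\Omega_k$ is a polynomial of degree at most two. The same is then true of
$$\lim_{k_1\downarrow0}\Omega_{(k_1,0)}/k_1=2\sqrt{A\epsilon_+}+2\sqrt{B\epsilon_-},\qquad(\epsilon_1,\epsilon_2)=(t_\parallel,t_\perp).$$
This is false because $t_\parallel\ne t_\perp$, which proves (4).

### C. Phase diagram

Define
$$b_0=\Omega(0)-\Omega(1)=\sum_jc_j,\qquad b_t=-\tfrac12\Omega''(1)=\sum_jj(2j-1)c_j .$$
By (4), $0<b_0<b_t<\infty$. Put $f(y)=by^2+\Omega(y)$, so that $f'''<0$ on $(0,1]$.

For $b_0<b<b_t$ we have $f''(0)>0>f''(1)$. Consider
$$I(y)=f(1)-f(y)-(1-y)f'(y)=\int_y^1(1-t)f''(t)\,dt .$$
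It starts at $I(0)=b-b_0>0$, decreases up to the inflection point of $f$, and is negative from there until $y=1$. So it has a unique zero $y_c\in(0,1)$. Set $\Delta_c=f'(y_c)>0$. At $\Delta=\Delta_c$ the global minima of $V$ are exactly $y_c$ and $1$, with $V''(y_c)>0$ and $V'(1)<0$.

For $b<b_0$, the function $f$ is strictly concave in $y^2$, its minima are $y=\pm1$, and $f'(1)<0$. For $b\ge b_t$ it is strictly convex in $y$.

**Theorem.** *Fix $t_\parallel\neq t_\perp$, $A$, $B$ and $b$. As $\hbar\to0$, $e(\Delta)=\hbar\min V+o(\hbar)$, uniformly for bounded $\Delta$. Moreover:*

*(a) If $b_0<b<b_t$, then for every sufficiently small $\hbar>0$ there is a point $\Delta_\hbar=\Delta_c+o(1)$ at which three ground states coexist, with*
$$(\langle m\rangle,\langle L\rangle)=(1,0)+o(1)\qquad\text{and}\qquad\Big(y_c,\ \pm\sqrt{1-y_c^2}\Big)+o(1).$$
*The exact energy $e$ is not differentiable at $\Delta_\hbar$. Its slope drops by $\hbar(1-y_c+o(1))$.*

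*(b) If $b<b_0$, then for every sufficiently small $\hbar>0$ two ground states with $\langle m\rangle=\pm1+o(1)$ coexist at $\Delta=0$.*

*(c) If $b\ge b_t$, any jump of $\langle m\rangle$ at bounded $\Delta$ tends to zero with $\hbar$.*

Mean-field theory omits $\Omega$. For every $b>0$ it gives a complex phase on $|\Delta|<2b$, with continuous transitions. Equation (3) removes that phase for $b<b_0$. For $b>b_0$ it moves the boundary inward, to $\Delta_c$ if $b<b_t$ and to $2b+\Omega'(1)$ otherwise. The point $b_t$ is tricritical in the limiting diagram.

The boundaries of [3] do not depend on $g_4$, and they extend the complex phase to $r_2<0$. This cannot hold at $g_4=0$ with repulsive couplings: emptying the second orbital lowers the energy per site by at least $|r_2|\langle p_2^\dagger p_2\rangle$.

## III. Local energy estimates

We deduce the theorem from the following statement. Put $\Lambda=\ln(1/\hbar)$ and $\gamma=\Lambda^{-60}$.

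**Proposition.** *Suppose that at $\Delta=\Delta_*$ the function $\chi\mapsto V(\cos\chi)$ has finitely many global minima $\beta_q=e^{i\chi_q}$, each with positive second derivative. Then, for small $\hbar$ and every $|\Delta-\Delta_*|\le\gamma$, there are a label $q$ and a ground state with $\langle m+iL\rangle=\beta_q+O(\Lambda^{-5})$.*

Let $V_*$ be the minimum of $V$ at $\Delta_*$, and let $M_*\subset M$ be the set where $\beta\in\{\beta_q\}$. Constants $C,c>0$ do not depend on $\hbar$ or on any volume. We use the scales
$$\delta=\Lambda^{-10},\quad\eta=\Lambda^{-7},\quad w=\Lambda^{20},\quad s=\Lambda^{70},\quad\xi=\hbar^{-1/2},\quad\ell=w\xi,$$
with lengths rounded to integers and $\ell$ a multiple of $s$.

Tile the lattice by $s\times s$ *boxes*, and group these into $\ell\times\ell$ *blocks*. A *domino* is a pair of boxes sharing a side. The lower-left site of each box is *marked*.

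For a union of boxes $U$, let $H_U$ contain the terms of (1) inside $U$, and put
$$X_U=H_U-\hbar(V_*-2\gamma)\,\#U,$$
where $\#U$ is the number of sites. Measuring sites in the coherent-state basis gives random vectors $z_x\in\mathbb C^2$. Their expectation $\mathbb E$ reproduces antinormally ordered expectation values.

**Lemma 1.** *Let $R$ be a box or a domino. For all bounded $\Delta$, $H_R\ge\hbar\,\#R\,(\min V-C/s)$. Under the hypotheses of the Proposition, in every state and for all $x,x'\in R$,*
$$C\langle X_R\rangle\ge\Lambda^{-1}\mathbb E|z_x-z_{x'}|^2+\hbar s^2\,\mathbb E\,{\rm dist}(z_x,M_*)^2+\hbar s,\tag{5}$$
$$\langle K_R\rangle+\langle(n_x-1)^2\rangle+\mathbb E\,{\rm dist}(z_x,M)^2\le C(\langle X_R\rangle+\hbar s^2).\tag{6}$$

*Proof.* Let $H^0$ be $H_R$ without the last sum of (1). That sum is bounded in absolute value by $C\hbar(H^0+s^2)$. Also
$${\rm dist}(z,M)^2\le C\big[(|z|^2-1)^2+(z^\dagger\sigma_1z)^2\big].$$
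Reordering the operators costs $C\hbar(1+n_x)$, so (6) follows.

Now split $\psi$ into its mean over $R$ and a remainder $\varphi$, and set $N_+=\sum|\varphi|^2$. Resolve the two constant modes in coherent states [14]:
$$\langle H_R\rangle=\int dz\,\langle\Psi_z,H(z)\Psi_z\rangle .$$
Here $\|\Psi_z\|^2dz$ is the law of the mean $z$ of the $z_x$. The upper symbol $H(z)$ differs from (1) with $\psi=z+\varphi$ by at most $C\hbar(1+|z|^2+N_+)$, because the constant modes have commutator $\hbar/\#R$.

Let $z^\circ\in M$ be a point nearest to $z$, with polarization $y$. Put
$$Y=|z-z^\circ|^2+N_+,\qquad T=\Lambda^{-1}|\varphi_x-\varphi_{x'}|^2 .$$
The effective resistance between two sites of $R$ is $O(\ln s)$, so $T\le K_R/2$. We claim that
$$H(z)-T\ge\hbar\,\#R\,V(y)+\sqrt\hbar\,Y-C\hbar s.\tag{7}$$

First, $K_R\ge cs^{-2}N_+$. The spatial averages of $n$ and $S$ differ from their values at $z$ by at most $N_+/\#R$. Applying Cauchy–Schwarz to the squares in $H^0$ therefore gives $H^0\ge cs^{-2}Y$. This implies (7) on the spectral subspace $Y\ge\mu:=\hbar^{3/4}$.

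It remains to treat $|z-z^\circ|^2<\mu$. Use a smooth quadratic partition of unity in $N_+/\mu$ to separate $N_+\ge\mu$ from $N_+\le2\mu$. Terms linear in $\varphi$ sum to zero. The other terms that change $N_+$ do so by at most $2\hbar$, and have norm $O(s^2\mu)$ on $N_+\le3\mu$. The localization error is thus $O(s^2\hbar^2/\mu)=o(\hbar)$.

On $N_+\le2\mu$ we have, in norm,
$$n_x-1=(|z|^2-1)+(z^{\circ\dagger}\varphi_x+{\rm h.c.})+O(\mu),\qquad m_x=y+O(\sqrt\mu),$$
and a similar expansion for $S_x$. On squaring, the products of constant and linear terms sum to zero. Since $s^2\mu^{3/2}=o(\hbar)$, on this subspace
$$H(z)-T\ge H_2(z^\circ)-T+\hbar\,\#R\,(by^2-\Delta y)-C\hbar .$$

The Neumann cosine modes diagonalize $H_2$. Its ground energy is
$$\frac\hbar2\sum_{k\ne0}(\Omega_k-\epsilon_1-\epsilon_2)=\hbar\,\#R\,\Omega(y)+O(\hbar s).$$
Subtracting $T$ changes the classical quadratic form by rank at most four and leaves it positive definite. By the min–max principle, the frequencies interlace with a shift of at most four places. They are bounded, so the ground energy changes by $O(\hbar)$. This proves (7), and with it the first assertion.

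Finally, integrate (7) over $z$. Nondegeneracy gives $V(y)\ge V_*-\gamma+c\,{\rm dist}(z^\circ,M_*)^2$. Moreover,
$$\mathbb E|z_x-z|^2\le\langle N_+\rangle+2\hbar,\qquad \mathbb E|z_x-z_{x'}|^2\le\langle|\varphi_x-\varphi_{x'}|^2\rangle+4\hbar .$$
Since $\gamma s\to\infty$ and $\sqrt\hbar\gg\hbar s^2$, we obtain (5). ∎

All edge terms are positive. Consequently $X_U\ge0$ for every union of boxes, $X_U$ is superadditive in $U$, and the sum of $X_R$ over the dominoes in $U$ is at most $4X_U$.

**Lemma 2.** *For every field $Z:U\to M$ on a union of boxes there is a state with $\langle|\psi(x)-Z_x|^2\rangle\le C\hbar$ and*
$$\langle H_U\rangle\le\hbar\sum_xV(y(Z_x))+C\sum_{\langle xx'\rangle}|Z_x-Z_{x'}|^2+C\hbar\,\#U/s .$$

*Proof.* In each box let $z$ be the value of $Z$ at the marked site. Take the Gaussian ground state of $H_2(z)$ on the nonconstant modes and the vacuum on the constant modes. Displace the product of these states by $Z$.

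Since $\Omega_k\le C|k|$ and $\epsilon_j\ge c|k|^2$, the mode $k$ holds at most $C/|k|$ particles. Summing over modes gives $\langle|\psi-Z|^2\rangle\le C\hbar$. Hence each edge between boxes costs $O(\hbar)$ in addition to the gradient term.

Odd Gaussian moments vanish, and fourth moments are $O(\hbar^2)$. Replacing $Z_x$ by $z$ in the remaining on-site terms, or in $V$, costs
$$C\hbar|Z_x-z|\le C\hbar/s+C\hbar s|Z_x-z|^2 .$$
The last term is absorbed in the gradient term because $\hbar s^4\to0$. ∎

Lemma 1, together with Lemma 2 for constant $Z$, gives
$$e(\Delta)=\hbar\big(\min V+O(1/s)\big)\tag{8}$$
for all bounded $\Delta$.

Next we introduce commuting observables that identify the phases. Choose a positive definite matrix $G$ for which $z^\dagger Gz$ takes distinct values $O^q$ on the circles $\beta=\beta_q$. Choose Lipschitz functions $d^q:\mathbb R\to[0,1]$ that vanish near $O^q$, with the sets $\{d^q<1\}$ bounded and disjoint. At marked sites put
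$$O_x=\psi^\dagger(x)G\psi(x),\qquad d_x^q=d^q(O_x),\qquad u_x=\min_qd^q_x .$$
Let $D_Q^q$ be the average of $d_x^q$ over the marked sites of a block $Q$. For a domino $R$ with marked sites $x,x'$, define
$$\theta_R=\frac s\xi\sum_q|d^q_x-d^q_{x'}|+\frac{s^2}{\xi^2}(u_x+u_{x'}).$$
We also extend the coordinates $\alpha,\beta$ on $M$ to Lipschitz maps from $\mathbb C^2$ to the closed unit disk.

**Lemma 3.**

*(i) For every domino, $\theta_R\le C\Lambda X_R$.*

*(ii) For a box $R$ with marked site $x$, $\ \mathbb E|\beta(z_x)-\beta_q|^2\le C\langle d_x^q\rangle+C\langle X_R\rangle/(\hbar s^2)$.*

*(iii) Consider one block, or two blocks sharing a side, and fix the values of the $O_x$. If the sum of $\theta_R$ over this rectangle is at most $c\sqrt\delta\,w$, then for a single $q$ each of its blocks has $D_Q^q\le\delta$.*

*Proof.* First replace $O_x$ by $z_x^\dagger Gz_x$. Then
$$u_x\le C\,{\rm dist}(z_x,M_*)^2,\qquad |\beta(z_x)-\beta_q|^2\le Cd^q_x+C\,{\rm dist}(z_x,M_*)^2 .$$
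The difference $|d_x^q-d_{x'}^q|$ is at most $C|z_x-z_{x'}|$. It vanishes unless $|z_x-z_{x'}|\ge c$, or one of the two points is at distance at least $c$ from $M_*$. Since $s^2/\xi^2=\hbar s^2$, the arithmetic–geometric mean inequality and (5) give (i) and (ii) for these variables.

Given the occupation $k$ of an eigenmode of $G$, the measured squared amplitude has mean $\hbar(k+1)$ and variance $\hbar^2(k+1)$. Returning to $O_x$ therefore changes the expectation of a Lipschitz function by at most $C\sqrt\hbar\,(1+\langle n_x\rangle)$ per site. By (6) and the last term of (5), this is absorbed in the right sides.

For (iii), let a bar denote the average over marked sites in the rectangle. The two-dimensional discrete Sobolev inequality gives
$${\rm Var}(d^q)\le C\Big(\frac s\ell\sum|d^q_x-d^q_{x'}|\Big)^2\le Cc^2\delta .$$
Also $\bar u\le c\delta$ and $d^q(1-d^q)\le u$. Hence $\bar d^q(1-\bar d^q)\le(Cc^2+c)\delta$. Since $\sum_q(1-\bar d^q)=1-\bar u\ge1/2$, some $\bar d^q$ is at most $\delta/2$ when $c$ is small. ∎

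## IV. Quantum fluctuation induced first-order transition

Two blocks are *adjacent*, written $Q\sim Q'$, if they share a side or a corner. Connectedness refers to this relation. For a finite set $W$ of blocks, $|W|$ is their number, $\partial W$ consists of the blocks of $W$ adjacent to its complement, and $W^\circ=W\setminus\partial W$.

### A. Joining two states

**Lemma 4.** *Let $W$ lie in a large torus $\mathbb T$ of blocks. Let $\omega$ be a state on $W$, let $\omega'$ be a state on $\mathbb T$, and fix $q$. Put*
$$\mathcal X=(\omega+\omega')(X_{\partial W})+|\partial W|,\qquad\mathcal D=\sum_{Q\in\partial W}(\omega+\omega')(D_Q^q).$$
*There is a state $\omega''$, equal to $\omega$ on $W^\circ$ and to $\omega'$ outside $W$, such that*
$$\omega''(X_{\mathbb T})\le\omega(X_W)+\omega'(X_{\mathbb T\setminus W^\circ})+C\Lambda^2\big(w^{-1/2}\mathcal X+w^{1/2}|\partial W|+w\mathcal D\big).$$

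*Proof.* **Measurement.** In both states, measure the marked sites of $\partial W$ and leave them in the observed coherent states. Averaged over outcomes, this adds Gaussian noise of variance $O(\hbar)$. It costs $C\hbar(1+\langle n_x\rangle)$ per marked site, which is at most $\mathcal X/w$ in total.

Let $\rho(x)$ be the sup-norm distance from $x$ to the complement of $W$. On the collar $\ell/8\le\rho\le7\ell/8$, interpolate the values $\alpha(z_x),\beta(z_x)$ bilinearly between marked sites. This gives fields $\alpha,\beta$ from $\omega$ and $\alpha',\beta'$ from $\omega'$. By (5) and Lemma 3(ii), sums over the collar obey
$$\mathbb E\sum(|\nabla\alpha|^2+|\nabla\beta|^2)\le C\Lambda\mathcal X,\qquad\hbar\,\mathbb E\sum\min_p|\beta-\beta_p|^2\le C\mathcal X,$$
$$\hbar\,\mathbb E\sum|\beta-\beta_q|^2\le C(\mathcal X+w^2\mathcal D).\tag{9}$$
The same bounds hold for the primed fields.

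**Interpolation.** Choose an integer $a$ uniformly in $[\ell/4,\ell/2]$. The *ring* is the union of the boxes meeting $\{a\le\rho\le a+\sqrt w\,\xi\}$. Define
$$\tilde\alpha=\kappa_1\alpha+(1-\kappa_1)\alpha',\qquad\tilde\beta=\kappa_2\beta+(1-\kappa_2)\beta' .$$
The weights $\kappa_1,\kappa_2$ rise linearly in $\rho$ from 0 to 1, starting at $\rho=a$, over distances $\sqrt w\,\xi$ and $\xi$ respectively.

Choose $\zeta$ uniformly in the disk $|\zeta|<1/2$. Let $P(v)$ be the point where the ray from $\zeta$ through $v$ meets the unit circle. Then $|P(v)-v_0|\le C|v-v_0|$ whenever $|v_0|=1$. Also $|P(v)-P(v')|\le C\min(1,|v-v'|/|v-\zeta|)$, so
$$\mathbb E_\zeta|P(v)-P(v')|^2\le C\Lambda\big(|v-v'|^2+\hbar^2\big).\tag{10}$$
This logarithm pays for any vortices that appear.

Let $Z\in M$ have coordinates $(P(\tilde\alpha),P(\tilde\beta))$, and fill the ring with the state of Lemma 2. Keep the measured $\omega$ on the inner side of the ring and the measured $\omega'$ on the outer side. Averaging over the outcomes, $a$ and $\zeta$ defines $\omega''$.

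**Energy.** Discarding boxes does not raise $X$. A given site lies in the ring with probability $O(w^{-1/2})$, and in the layer where $\kappa_2$ varies with probability $O(1/w)$. The gradient of $\kappa_1$ contributes $O(\sqrt w)$ per block. Where $\kappa_2$ varies, its gradient term and the excess potential are both at most $C\hbar(|\beta-\beta_q|^2+|\beta'-\beta_q|^2)$. The constant offsets contribute $O(\gamma w^2)=o(1)$ per block. By (9) and (10), the mean of $X$ on the ring is at most
$$C\Lambda\big(\Lambda w^{-1/2}\mathcal X+\sqrt w\,|\partial W|+w\mathcal D\big).$$

It remains to bound the edges that join a retained site $x$ to a ring site $x_1$. There $Z_{x_1}$ is built only from outcomes of the retained state. Let $x'$ be the marked site of the box of $x_1$. The edge costs at most
$$C\big(\langle|\psi(x)-\psi(x')|^2\rangle+\mathbb E|z_{x'}-Z_{x_1}|^2+\hbar\big),$$
evaluated in the measured state. The distance $|z_{x'}-Z_{x_1}|$ is bounded by a constant times ${\rm dist}(z_{x'},M)$ plus the differences of the four surrounding outcomes. By (6), the resulting bounds, summed over all edges of the collar, are at most a power of $\Lambda$ times $\mathcal X$. Each edge is such a junction with probability $O(s/\ell)$. As $\ell\ge\hbar^{-1/2}$, the contribution is at most $\mathcal X/w$. ∎

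### B. Energies of the individual phases

Define
$$e_q(\mathbb T)=\frac1{|\mathbb T|}\min_{\omega'}\Big[\omega'(X_{\mathbb T})+\sum_Q\big(\omega'(D^q_Q)-2\delta\big)_+\Big].\tag{11}$$
Let $e_q$ be its lower limit for large tori, and let $e_*=\min_qe_q$.

The functional is convex, so a minimizer can be chosen invariant under block translations. Lemma 2 with constant $Z$, on the circle $\beta=\beta_q$, gives $0\le e_q(\mathbb T)\le C\gamma w^2\le\delta$. The minimizer therefore has $\omega'(D_Q^q)\le3\delta$ and energy at most $\delta$ per block.

Suppose a state $\omega$ on $W$ satisfies
$$\omega(D_Q^q)\le2\delta\quad\text{for all }Q\in W,\qquad\omega(X_{\partial W})\le17w|\partial W|.\tag{12}$$
Join it to this minimizer by Lemma 4, and use the result as a trial state in (11). Its penalty is zero on $W^\circ$, at most one per block on $\partial W$, and unchanged elsewhere. Since $w^{-1/2}=\delta$,
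$$|\mathbb T|\,e_q(\mathbb T)\le\omega(X_W)+(|\mathbb T|-|W^\circ|)\,e_q(\mathbb T)+C\Lambda^2\delta w|\partial W| .$$
As $\Lambda^2\delta\ll\eta$, condition (12) implies
$$\omega(X_W)\ge e_*|W|-\eta w|\partial W|.\tag{13}$$

### C. The contour argument

A *boundary condition* $\tau$ assigns a label to each block outside $W$, with equal labels on adjacent blocks. Define
$$\mathcal H(W,\tau)=X_W-e_*|W|+w\sum_{Q\in W,\ Q'\notin W,\ Q\sim Q'}\big(\eta+D_Q^{\tau(Q')}\big).$$

**Lemma 5.** *$\mathcal H(W,\tau)\ge0$ for every finite $W$ and every $\tau$.*

*Proof.* We use induction on $|W|$, the empty set being trivial. The operator $\mathcal H=\mathcal H(W,\tau)$ conserves the particle number and tends to $+\infty$ with it. So it has a lowest eigenvector $\Psi$, with eigenvalue $E$. Suppose $E<0$. We will show that $\Psi$ satisfies (12). Then (13) gives $E\ge0$, a contradiction.

The induction hypothesis for $W^\circ$, with a constant boundary condition, gives $X_{W^\circ}\ge e_*|W^\circ|-16w|\partial W|$. Since $\langle X_W\rangle_\Psi<e_*|W|$, the second part of (12) follows.

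**Contours.** Regard the commuting observables $O_x$ as random variables in the state $\Psi$. A block of $W$ carries the label $q$ if $D^q_Q\le\delta$; it carries at most one label. Blocks outside $W$ carry $\tau$. Call $Q\in W$ *bad* unless it and its eight neighbours all carry the same label. Adjacent blocks that are not bad have equal labels.

We use a standard planar fact [18]. If $\Gamma$ is finite and connected, and $\mathcal C$ is a component of its complement, then the blocks of $\mathcal C$ adjacent to $\Gamma$ form a connected set. So if $\Gamma$ is a component of the bad set, each component $\mathcal C_j$ of its complement carries a single label $q_j$ along $\Gamma$.

Fix a pair $(\Gamma,\{q_j\})$ that can occur. Let $W_j=W\cap\mathcal C_j$. Let $\tau_j$ equal $\tau$ on $\mathcal C_j\setminus W$ and $q_j$ outside $\mathcal C_j$. This is a boundary condition for $W_j$. Superadditivity, Lemma 3(i) and the induction hypothesis give the operator inequality
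$$\mathcal H\ge\sum_j\mathcal H(W_j,\tau_j)+F-|\Gamma|\ge F-|\Gamma|,\tag{14}$$
where
$$F=\frac c\Lambda\sum_{R\subset\Gamma}\theta_R+w\sum_{\substack{Q\in\Gamma,\ Q'\notin W\\Q\sim Q'}}D_Q^{\tau(Q')}-w\sum_j\sum_{\substack{Q\in W_j,\ Q'\in\Gamma\\Q\sim Q'}}\big(\eta+D_Q^{q_j}\big).$$

Suppose this labelled contour occurs. The $3\times3$ neighbourhood of each $Q\in\Gamma$ contains an unlabelled block, or two blocks with different labels that share a side. Those of them that lie in $W$ belong to $\Gamma$.

- If they all lie in $W$, Lemma 3(iii) gives $\sum\theta_R>c\sqrt\delta\,w$ on them.
- Otherwise exactly one lies outside $W$, and the pair contributes at least $(1-\delta)w$ to the second sum in $F$.

Each term is counted for at most nine blocks $Q$. Hence, on this event,
$$F\ge\big(c\sqrt\delta/\Lambda-8\eta-8\delta\big)w|\Gamma|\ge c\Lambda^{14}|\Gamma| .\tag{15}$$

**Exponential weight.** Let $\Phi$ be the normalized vector proportional to $e^{F/2}\Psi$. The function $F$ depends on at most $9|\Gamma|\ell^2/s^2$ variables $O_x$, with Lipschitz constant $Cs/\xi$ in each. Let $\mathcal Y$ consist of these sites and their lattice neighbours in $W$.

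Write $H_W$ in normal order in the eigenmodes of $G$. Conjugation by $e^{F/2}$ multiplies each field operator at one of the relevant marked sites by a diagonal factor $1+O(\hbar s/\xi)$. Since $e^{F/2}\mathcal He^{-F/2}\Phi=E\Phi$,
$$\langle\mathcal H-E\rangle_\Phi\le\frac{C\hbar s}\xi\sum_{x\in\mathcal Y}\langle1+n_x^2\rangle_\Phi .\tag{16}$$

To bound the sum, apply to $\Phi$ the loss channel $\psi(x)\mapsto(1-\kappa_x)\psi(x)$, with $\kappa_x=e^{-{\rm dist}(x,\mathcal Y)}$. It multiplies the normally ordered quartic term at $x$ by $(1-\kappa_x)^4$. That term is at least $An_x^2/2-Cn_x$. The quadratic terms change by at most $C\sum\kappa_x\langle n_x\rangle$. So do the boundary terms, which are Lipschitz functions of the occupation numbers. The new state has energy at least $E$, and $\sum\kappa_x\le C\,\#\mathcal Y$. Therefore
$$\sum_{x\in\mathcal Y}\langle n_x^2\rangle_\Phi\le C\,\#\mathcal Y+C\langle\mathcal H-E\rangle_\Phi .$$

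Insert this in (16). Since $(\hbar s/\xi)(\ell/s)^2=w^2/(s\xi)\to0$, we get $\langle\mathcal H-E\rangle_\Phi\le|\Gamma|$. Jensen's inequality, (14) and $E<0$ now give
$$\ln\langle e^F\rangle_\Psi\le\langle F\rangle_\Phi\le2|\Gamma| .$$
By (15), the labelled contour has probability at most $\exp(-c\Lambda^{14}|\Gamma|)$.

**Summation.** Let $q$ be the value of $\tau$ near infinity, and suppose $Q\in W$ does not carry $q$. Then either $Q$ is bad, or it lies in a finite component of blocks that are not bad. In the second case the planar fact shows that a connected bad set surrounds it. In both cases some bad component $\Gamma$ has a block within distance $|\Gamma|$ of $Q$.

There are at most $C^k$ such labelled contours with $k$ blocks. Their total probability is less than $\delta$ for small $\hbar$. Thus $\langle D_Q^q\rangle_\Psi\le2\delta$, which completes (12). ∎

### D. Proof of the Proposition and the Theorem

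Apply Lemma 5 to large squares. It shows that in every periodic state the mean of $X$ per block is at least $e_*$.

Choose $q$ with $e_q=e_*$. Take a local limit $\omega$ of the invariant minimizers of (11), along tori realizing $e_q$. The uniform bound on $\langle n_x^2\rangle$ gives a convergent subsequence, and the energy is lower semicontinuous. So energy plus penalty per block is at most $e_*$ in $\omega$. It follows that $\omega$ has minimal energy density and that its penalty vanishes: $\omega(D_Q^q)\le2\delta$.

Since $e_*\le C\gamma w^2$, Lemma 3(ii) bounds the average of $\mathbb E|\beta(z_x)-\beta_q|^2$ over marked sites by $C\delta$. By (6), the averages of $\mathbb E\,{\rm dist}(z_x,M)^2$, and of $\langle|\psi(x)-\psi(x')|^2\rangle$ within boxes, are at most $\hbar$ times a power of $\Lambda$. Averaging $\omega$ over lattice translations therefore gives a ground state with $\langle m+iL\rangle=\beta_q+O(\sqrt\delta)$. This proves the Proposition.

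For part (a) of the Theorem take $\Delta_*=\Delta_c$. By Sec. II C, the minima $\beta=1$ and $\beta=y_c\pm i\sqrt{1-y_c^2}$ are nondegenerate. So every $\Delta$ in the window $|\Delta-\Delta_c|\le\gamma$ has a ground state of real type or of complex type.

Concavity and (8) show that all ground states at the right end of the window have $\langle m\rangle\ge1-O(1/(\gamma s))$. At the left end they all have $\langle m\rangle\le y_c+O(1/(\gamma s))$. Thus both types occur in the window.

Limits of ground states are ground states, and $\langle m+iL\rangle$ converges along them. The two sets of $\Delta$ at which each type occurs are therefore closed. They cover an interval, so they meet at a point $\Delta_\hbar$. By monotonicity of $\langle m\rangle$ this point is unique, and the slope jumps there by the stated amount. Time reversal supplies the second complex state.

For (b), apply the Proposition at $\Delta=\Delta_*=0$, and use the diagonal reflection that exchanges the orbitals. For (c), $\min V$ is continuously differentiable in $\Delta$. By (8), the supergradients of the concave functions $e/\hbar$ converge locally uniformly to its derivative. ∎

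## V. Experimental signature and range of validity

The parameter $\Delta$ is the energy offset between the two band minima, which has been tuned in experiments [2]. At filling $\nu\simeq1/\hbar$, the first-order window is asymptotically
$$4b_0<\nu^2(2g_1+2g_4-g_3)<4b_t .$$
Inside it, the equilibrium fraction of atoms in the minority orbital jumps from about $(1-y_c)/2$ to about zero. At the same point the magnitude of the staggered angular momentum per atom drops from about $\sqrt{1-y_c^2}$ to about zero. These jumps stay of order one as the interaction tends to zero. They require $t_\parallel\ne t_\perp$: if both orbitals have the same dispersion, as in the action of [3], then $\Omega$ is constant and the window closes.

The theorem has four limitations.

- The filling must be large, and we give no practical threshold.
- The couplings must be near the miscibility threshold. This excludes the ratio $g_1:g_3:g_4=3:4:1$ of isolated harmonic wells.
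- The phases are identified by $\langle m\rangle$ and $\langle L\rangle$ up to $o(1)$. Off-diagonal long-range order is neither assumed nor proved.
- For $b\ge b_t$ we do not exclude a discontinuity that vanishes as $\hbar\to0$.

## VI. Conclusion

We have proved that zero-point fluctuations turn the continuous mean-field transition between real and complex $p$-orbital condensates into a first-order transition of the infinite quantum system. This happens for $b_0<b<b_t$, an interval that is nonempty whenever the two hopping amplitudes differ. Equations (2) and (3) give the location and size of the jump, and show that fluctuations reduce the complex phase.
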